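\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{remark}
\newtheorem*{introremark}{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Sn}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Matching and Rigidity for Common-Source Assemblies\\ over Rank-One Symmetric Spaces}
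\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Zhang's matching and rigidity theorems for spherical minimal assemblies.
Operator coefficients remove the isotropy hypothesis from matching on homogeneous spaces.
We classify the rigid complete harmonic assemblies over all compact rank-one symmetric spaces of dimension at least two; the previous classification covered $\Sn^2$.
Over spheres and complex projective spaces, we compute the dimension of the moduli space outside an explicit resonant set.
The method also lists the rigid standard minimal immersions in rank one and gives the exact dimension of the do Carmo--Wallach moduli of $\CP^n$.
\end{abstract}

\section{Introduction}

Several sphere-valued maps on one manifold can be combined into a single immersion.
One asks whether the coefficients can make it minimal, and whether the induced metric then determines it.
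Zhang \cite{Zhang} answered the first question on homogeneous spaces under an isotropy condition, and the second over $\Sn^2$.
We remove the isotropy condition and answer the second question over every rank-one base.

\paragraph{Matching with operator coefficients.}
Let $f_i:M^m\to\Sn(E_i)$, $1\leq i\leq q$, have jointly injective differentials.
Take exponents $k_i>0$ and coefficients $t_i>0$ of sum one, and put $h=\sum_it_if_i^*g_{\Sn}$ and $D=m+\sum_ik_i$.
Following \cite{Zhang}, the blocks are \emph{matched} if
\begin{equation}\label{eq:mat}
\Delta_hf_i=-\Bigl(D-\frac{k_i}{t_i}\Bigr)f_i\qquad(1\leq i\leq q).
\end{equation}
For integer exponents, Takahashi's theorem \cite{Takahashi} identifies \eqref{eq:mat} with minimality of the map $(\sqrt{t_i}\,f_i\otimes u_i)_i$ on $M\times\prod_i\Sn^{k_i}$.

Theorem A of \cite{Zhang} solves \eqref{eq:mat} for equivariant maps on $G/H$ when every fixed space $E_i^H$ is a line.
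In general the blocks must be chosen along with the coefficients, since an equivariant map need not be harmonic for any invariant metric.
For $v\in E_i^H$, write $f_v(gH)=gv$.

\begin{thmA}[Matching without an isotropy condition]
Let $M=G/H$ be connected of dimension $m>0$, with $G$ a compact Lie group.
Let $E_i$ be orthogonal representations with $E_i^H\neq0$ such that the maps $f_v$ have jointly injective differentials.
For every positive $\mathbf k$, there is exactly one tuple of positive definite operators $T_i$ on $E_i^H$, with $\sum_i\tr T_i=1$, having the following property.
If $(v_{i\alpha})_\alpha$ is an orthonormal eigenbasis of $T_i$ with eigenvalues $t_{i\alpha}$, then the blocks $f_{v_{i\alpha}}$ are matched with coefficients $t_{i\alpha}$ and exponents $k_i$.
The $T_i$ are real analytic in $\mathbf k$.
\end{thmA}

When every $E_i^H$ is a line, this is Zhang's theorem.

\paragraph{Rigidity over rank-one spaces.}
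Now let $(M^m,g)$ be one of $\Sn^m$ with $m\geq2$, $\CP^n$ or $\HP^n$ with $n\geq2$, or $\OP^2$.
Let $H_d$ be its $d$-th real eigenspace, with eigenvalue $\mu_d$.
We normalize $g$ so that $\mu_d=d(d+m-1)$ on $\Sn^m$ and $\mu_d=d(2d-2+\nu(n+1))$ on $\mathbb{FP}^n$, where $\nu=\dim_{\mathbb R}\mathbb F$.
The standard map $\phi_d:M\to\Sn(H_d)$ induces $\frac{\mu_d}{m}g$.

Fix positive integers $d_i,k_i$ and put $\lambda_i=\mu_{d_i}$.
By \cite[\S~2.3.2]{Zhang}, the blocks $\phi_{d_i}$ are matched for
\begin{equation}\label{eq:sigma}
t_i=\frac{k_i\sigma}{D(\sigma-\lambda_i)},\qquad\text{where}\quad
\sum_i\frac{k_i\lambda_i}{\sigma-\lambda_i}=m,\quad\sigma>\max_i\lambda_i.
\end{equation}
The \emph{complete harmonic assembly} $\mathcal F=(\sqrt{t_i}\,\phi_{d_i}(x)\otimes u_i)_i$ is then a full minimal immersion of $X=M\times\prod_i\Sn^{k_i}$, with metric $\frac\sigma Dg\oplus\bigoplus_it_ig_{\Sn^{k_i}}$.
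If $M$ is a sphere, let $\mathcal E$ be the quotient of $X$ by $(x,(u_i))\mapsto(-x,((-1)^{d_i}u_i))$; even degrees then give the base $\mathbb{RP}^m$.
Otherwise let $\mathcal E=X$.

Let $\mathcal M$ be the set of full minimal isometric immersions of $\mathcal E$ into unit spheres, modulo orthogonal maps of the target.
We call $\mathcal F$ \emph{rigid} if $\mathcal M$ is a point.
Equivalently, every spherical minimal isometric immersion of $\mathcal E$ is $\mathcal F$ followed by a linear isometric inclusion.

\begin{thmB}[Rigidity in rank one]
The assembly $\mathcal F$ is rigid exactly in the following cases.
\begin{enumerate}
\item[\rm(1)] $M=\Sn^2$, except when $q=2$, $k_1=k_2=1$, $d_1=d_2=d$ and $p(p+1)=2d(d+1)$ for an even integer $p$.
\item[\rm(2)] $M=\Sn^m$ with $m\geq3$, or $M=\CP^2$, and $\sum_i(d_i-1)\leq1$.
\item[\rm(3)] $M=\HP^2$ or $\OP^2$, and every $d_i=1$.
\item[\rm(4)] $M=\CP^n$ or $\HP^n$ with $n\geq3$, and $q=d_1=1$.
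\end{enumerate}
\end{thmB}

Case (1) is Theorem B of \cite{Zhang}.
For higher-dimensional bases, that paper constructs deformations of repeated blocks but gives no criterion.

\paragraph{The moduli space.}
Regard $H_d\otimes H_e$ as a space of kernels on $M\times M$.
Let $\Z^j_{d,e}$ consist of the kernels whose derivatives of order less than $j$ vanish on the diagonal, and put $\gamma^j_{d,e}=\dim(\Z^j_{d,e}/\Z^{j+1}_{d,e})$.
For $\Sn^m$ and $\CP^n$, Proposition \ref{prop:gr} expresses these numbers as explicit sums of Weyl dimensions.

We call $(\mathbf d,\mathbf k)$ \emph{resonant} if the $D$-eigenspace of $\mathcal E$ contains both a nonzero function of $x$ alone and a product of harmonics of total degree at least two in the $u_i$.
This is an arithmetic condition, and it requires $\sigma$ to be an eigenvalue of $M$; see \eqref{eq:mode}.

\begin{thmC}[Dimension of the moduli space]
Let $M=\Sn^m$ or $\CP^n$, order the degrees as $d_1\geq\dots\geq d_q$, and put $n_i=k_i+1$.
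For nonresonant data, $\mathcal M$ is a compact convex set of dimension
$$
\sum_{i\geq2}\gamma^2_{d_i,d_i}+\Gamma,\qquad
\Gamma=\sum_{j\geq3}\Bigl(\sum_i\frac{n_i(n_i+(-1)^j)}2\,\gamma^j_{d_i,d_i}
+\sum_{i<i'}n_in_{i'}\,\gamma^j_{d_i,d_{i'}}\Bigr).
$$
Over $\Sn^2$, the resonant data are the exceptions in Theorem B(1), and for them $\mathcal M$ is a closed segment.
\end{thmC}

The same kernels govern the classical problem without auxiliary factors \cite{doCarmoWallach,Wallach}.

\begin{corD}[Standard minimal immersions]
The immersion $\phi_d$ is rigid for every $d$ on $\Sn^2$.
It is rigid exactly for $d\leq3$ on $\Sn^m$, $m\geq3$, and $\CP^2$; exactly for $d\leq2$ on $\HP^2$ and $\OP^2$; and exactly for $d=1$ on $\CP^n$ and $\HP^n$, $n\geq3$.
Its moduli space has dimension $\gamma^4_{d,d}+\gamma^6_{d,d}+\cdots$.
\end{corD}

For spheres, this corollary is due to Calabi \cite{Calabi}, do Carmo--Wallach \cite{doCarmoWallach} and T\'oth \cite{Toth1997}, and degree one is classical.
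Urakawa \cite{Urakawa} obtained positive lower bounds for the dimension on $\CP^n$ and $\HP^2$.
T\'oth \cite{Toth2002} studied products of eigenfunctions in rank one and showed that the do Carmo--Wallach lower bound need not be attained on projective spaces.
We have not found the complete list, or the exact dimension for $\CP^n$, in the literature.

\begin{introremark}
Theorem B has no resonance assumption.
The dimension count is less complete: we do not evaluate it over $\HP^n$ and $\OP^2$, or for resonant data with $m\geq3$.
\end{introremark}

Theorem A is proved in \S~\ref{sec:mat}.
In \S~\ref{sec:rig} we reduce rigidity to kernels on the base and prove Theorem B, and in \S~\ref{sec:mod} we count the moduli.
The orders of vanishing of the kernels are determined in Appendix \ref{app}.

\section{A matching principle for operator coefficients}\label{sec:mat}

We replace the scalar coefficients in the concave functional of \cite{Zhang} by operators.
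Volume maximization among orbits goes back to Hsiang and Lawson \cite{HsiangLawson}, and determinant maximization is used for flat tori in \cite{LWX}.

\begin{proof}[Proof of Theorem A]
Put $r_i=\dim E_i^H$, so that here $D=m+\sum_ir_ik_i$.
For symmetric operators $S_i=\sum_\alpha s_{i\alpha}v_{i\alpha}v_{i\alpha}^*$, set $h_S=\sum s_{i\alpha}\langle df_{v_{i\alpha}},df_{v_{i\alpha}}\rangle$.
This invariant tensor depends only on $S$, and linearly.
It is a metric when all $S_i>0$.

For an invariant metric $h$, the map $\Delta_hf_v$ is equivariant.
Hence $\Delta_hf_v=-f_{L_i(h)v}$ for an operator $L_i(h)$ on $E_i^H$.
Integration by parts gives $\langle L_i(h)v,w\rangle=\langle df_v,df_w\rangle_h$, since the integrands are constant.
Thus $L_i(h)$ is symmetric and $\tr_hh_S=\sum_i\tr(L_i(h)S_i)$.
In any eigenbasis of $T$, the matching equations say that
\begin{equation}\label{eq:op}
L_i(h_T)+k_iT_i^{-1}=D\,I\qquad\text{for all }i.
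\end{equation}

On the convex set $\{T_i>0,\ \sum_i\tr T_i=1\}$, consider
$$
\Psi(T)=\log\det h_T(eH)+\sum_ik_i\log\det T_i .
$$
The first term is concave and bounded above.
The second has negative definite Hessian and tends to $-\infty$ at the boundary.
So $\Psi$ has exactly one critical point, and it is nondegenerate.
Since $d\Psi_T(S)=\sum_i\tr\bigl((L_i(h_T)+k_iT_i^{-1})S_i\bigr)$, criticality means that all the operators on the left of \eqref{eq:op} equal one scalar $c$.
Taking $S=T$ gives $c=m+\sum_ir_ik_i=D$.
The implicit function theorem gives analyticity.
\end{proof}

\section{Rigidity and nonrigidity in rank one}\label{sec:rig}

We describe competing immersions by their Gram kernels.
Throughout, the \emph{order} of a kernel is its order of vanishing on the diagonal.
It can be tested by derivatives in the first variable, and it is finite for a nonzero analytic kernel.
Interchanging the variables multiplies a leading term of order $j$ by $(-1)^j$.
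Hence symmetric kernels have even order, and skew kernels have odd order.

\subsection{Gram kernels and resonance}

Let $\mathbf E$ be the $D$-eigenspace of $\mathcal E$, viewed as a space of functions on $X$.
For a map $G$ with components in $\mathbf E$, put $K_G(z,z')=\langle G(z),G(z')\rangle$.
Let $\mathcal N$ be the space of kernels in $\Sym^2\mathbf E$ of order at least three.
The next lemma is the do Carmo--Wallach parametrization in this notation.

\begin{lemma}[Gram kernels]\label{lem:gram}
The map $G\mapsto K_G-K_{\mathcal F}$ identifies $\mathcal M$ with the compact convex set $\{R\in\mathcal N:K_{\mathcal F}+R\geq0\}$.
\end{lemma}

\begin{proof}
By Takahashi's theorem, a spherical isometric immersion is minimal exactly when its components lie in $\mathbf E$.
The positive semidefinite elements of $\Sym^2\mathbf E$ are the kernels $K_G$, and $K_G$ determines a full map $G$ up to an orthogonal transformation.
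The two-jet of a symmetric kernel $R$ along the diagonal is determined by $R(z,z)$ and $\partial_z\partial_{z'}R|_{z=z'}$.
For $R=K_G-K_{\mathcal F}$, these are $|G|^2-1$ and the difference of the induced metrics.
Finally, $|G|=1$ fixes the trace of $K_G$, which gives compactness.
\end{proof}

The space $\mathbf E$ is a sum of products of eigenspaces, of degree $p$ on $M$ and $\ell_i$ on $\Sn^{k_i}$.
By \eqref{eq:sigma}, the \emph{modes} $(p,\bl)$ that occur are the solutions of
\begin{equation}\label{eq:mode}
\mu_p+\sum_i(\sigma-\lambda_i)y_i=\sigma,\qquad y_i=\frac{\ell_i(\ell_i+k_i-1)}{k_i},
\end{equation}
with $p+\sum_id_i\ell_i$ even if $M$ is a sphere.
Put $Y=\sum_iy_i$.
If $\sum_i\ell_i$ is $0$, $1$ or at least $2$, then so is $Y$, respectively.
The modes with $Y=1$ are the $(d_i,\mathbf e_i)$.
They span the space $\mathbf E_0$ generated by the components of $\mathcal F$.
Resonance means that modes with $Y=0$ and with $Y\geq2$ both occur.

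The following lemma extends the averaging argument and the exceptional family of \cite[\S~3.2]{Zhang}.

\begin{lemma}[Resonance]\label{lem:res}
For nonresonant data, every $G\in\mathcal M$ has its components in $\mathbf E_0$.
For resonant data, $\mathcal F$ is not rigid.
\end{lemma}

\begin{proof}
Let $w_{p,\bl}$ be the mean square norm of the part of $G$ in the mode $(p,\bl)$.
Then $\sum w_{p,\bl}=1$.
Averaging the energy of $G$ along $\Sn^{k_i}$ gives $\sum w_{p,\bl}\,y_i=t_i$.
Hence $\sum w_{p,\bl}(Y-1)=0$.
Without resonance, the nonzero numbers $Y-1$ all have the same sign, so the corresponding parts of $G$ vanish.

Now let $(p,0)$ and $(p',\bl)$ be modes, the second with $Y\geq2$.
Write $K_{p,\bl}$ for the Gram kernel of the tensor product of the standard maps of these degrees.
That map has unit length and induces $\frac{\mu_p}mg\oplus\bigoplus_iy_ig_{\Sn^{k_i}}$.
Set
\begin{equation}\label{eq:Rstar}
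R_*=K_{p',\bl}+(Y-1)K_{p,0}-\sum_iy_iK_{d_i,\mathbf e_i}.
\end{equation}
Its diagonal value and its contributions to the auxiliary metrics cancel.
Its contribution to the base metric is $\frac1m(\mu_{p'}+(Y-1)\sigma-\sum_iy_i\lambda_i)g$, which vanishes by \eqref{eq:mode}.
Thus $R_*\in\mathcal N$.
Since $K_{\mathcal F}=\sum_it_iK_{d_i,\mathbf e_i}$, we have $K_{\mathcal F}+\varepsilon R_*\geq0$ for small $\varepsilon>0$.
\end{proof}

\subsection{Reduction to the base}

The quadratic Taylor term of a kernel $R\in\Z^2_{d,e}$ is a symmetric two-tensor $\theta(R)$ on $M$.
Put $\mathcal T_d=\theta(\Z^2_{d,d})$, so that $\dim\mathcal T_d=\gamma^2_{d,d}$.
Every element of $\mathcal T_d$ comes from a symmetric kernel.

\begin{theorem}[Reduction to the base]\label{thm:red}
For nonresonant data and $\Gamma$ as in Theorem C,
$$
\dim\mathcal M=\Gamma+\sum_i\dim\mathcal T_{d_i}-\dim\Bigl(\sum_i\mathcal T_{d_i}\Bigr).
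$$
Hence $\mathcal F$ is rigid if and only if the data are nonresonant, all $\Z^3_{d_i,d_j}$ vanish, and the sum $\sum_i\mathcal T_{d_i}$ is direct.
\end{theorem}

\begin{proof}
The kernel $K_{\mathcal F}$ is positive definite on $\mathbf E_0$.
By Lemmas \ref{lem:gram} and \ref{lem:res}, $\dim\mathcal M$ is therefore the dimension of $\mathcal N\cap\Sym^2\mathbf E_0$.

\emph{Step 1: the jet conditions.}
An element of $\Sym^2\mathbf E_0$ has the form
$$
R(x,\mathbf u;y,\mathbf u')=\sum_i\langle u_i,\rho_i\rangle,\qquad\rho_i=\sum_jR_{ij}(x,y)u_j',
$$
where $R_{ij}$ is an $n_i\times n_j$ matrix of kernels in $H_{d_i}\otimes H_{d_j}$ and $R_{ji}(y,x)=R_{ij}(x,y)^{\mathsf T}$.
Substitute $u_i=u_i'\cos s_i+w_i\sin s_i$, with unit $w_i\perp u_i'$, and expand in the $s_i$.
We find that $R\in\mathcal N$ exactly when, for all $i$, $\mathbf u'$ and $w_i$, the following kernels on $M\times M$ have the stated orders:
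$$
\text{(a) }\ \langle u_i',\rho_i\rangle:\ \geq1,\qquad
\text{(b) }\ \langle w_i,\rho_i\rangle:\ \geq2,\qquad
\text{(c) }\ \sum_i\langle u_i',\rho_i\rangle:\ \geq3.
$$

\emph{Step 2: conditions \textup{(a)} and \textup{(b)}.}
Changing the sign of $u_j'$ in (b) shows that the entries of $R_{ij}$ have order at least two for $i\neq j$.
Then $\langle w,R_{ii}u\rangle$ has order at least two whenever $w\perp u$.
So, modulo such kernels, $R_{ii}=r_iI$, where $r_i=n_i^{-1}\tr R_{ii}$ is a symmetric kernel.
By (a), $r_i$ has order at least one, and hence at least two.
Thus (a) and (b) hold exactly when every entry of every $R_{ij}$ has order at least two.

\emph{Step 3: condition \textup{(c)}.}
Apply $\theta$ entrywise to obtain matrices $\theta_{ij}=\theta_{ji}^{\mathsf T}$.
Condition (c) becomes $\sum_{i,j}\langle u_i,\theta_{ij}u_j\rangle=0$ for all unit vectors $u_i$.
Sign changes give $\theta_{ij}=0$ for $i\neq j$.
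Each $\langle u_i,\theta_{ii}u_i\rangle$ is then independent of $u_i$, so $\theta_{ii}=\theta_iI$ with $\theta_i\in\mathcal T_{d_i}$ and $\sum_i\theta_i=0$.
Every such tuple $(\theta_i)$ is attained, by taking $R_{ii}=r_iI$ and $R_{ij}=0$.

It remains to count the $R$ whose entries all have order at least three.
A block with $i<j$ is an arbitrary matrix over $\Z^3_{d_i,d_j}$.
A diagonal block is a symmetric matrix of symmetric kernels plus a skew matrix of skew kernels.
The symmetric and skew parts of $\Z^3_{d,d}$ have dimensions $\sum\gamma^j_{d,d}$, over even and odd $j\geq3$ respectively.
The total is $\Gamma$.
\end{proof}

\subsection{The classification}

The next lemma is proved in Appendix \ref{app}.
Its first part is the first-jet separation lemma of \cite{Zhang}.

\begin{lemma}[Jet separation]\label{lem:jet}
Let $d,e\geq1$.
\begin{enumerate}
\item[\rm(1)] On $\Sn^2$, $\Z^2_{d,e}=0$.
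\item[\rm(2)] On $\Sn^m$, $m\geq3$, and $\CP^2$, we have $\Z^j_{d,e}=0$ for $j>\min(d,e)$, and $\gamma^j_{d,d}>0$ for $j\leq d$.
\item[\rm(3)] On $\HP^2$ and $\OP^2$, $\Z^{2d}_{d,d}=0$. The space $\Z^3_{d,d}$ is nonzero for $d\geq2$, and contains a nonzero symmetric kernel for $d\geq3$.
\item[\rm(4)] On $\CP^n$ and $\HP^n$, $n\geq3$, we have $\Z^{2d}_{d,d}\neq0$ and $\Z^{2d+1}_{d,d}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem B]
\emph{Step 1: the conditions on the base.}
We apply Lemma \ref{lem:jet} to the last two conditions of Theorem \ref{thm:red}.
On $\Sn^2$ they always hold.
For the bases in (2), all $\Z^3_{d_i,d_j}$ vanish exactly when all $d_i\leq2$.
Since $\mathcal T_1=0\neq\mathcal T_2$, the sum is then direct exactly when at most one $d_i$ equals two.
For the bases in (3) and (4), these spaces vanish exactly when all $d_i=1$.
We have $\mathcal T_1=0$ in (3), whereas $\mathcal T_1\neq0$ in (4), which forces $q=1$.

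\emph{Step 2: the data listed in \textup{(2)--(4)} are nonresonant.}
Suppose otherwise, and let $d=\max_id_i$.
The mode with $Y=0$ gives $\sigma=\mu_p$ with $p>d$.
The mode with $Y\geq2$ gives $2(\sigma-\mu_d)\leq\sigma$, so $\mu_p\leq2\mu_d$.
As $\mu_{2d}>2\mu_d$, we obtain $d<p<2d$.
This excludes $d=1$, and leaves $p=3$ for $d=2$.
On a sphere $p$ must be even.
On $\CP^2$ we have $(\mu_1,\mu_2,\mu_3)=(6,16,30)$.
With $d_1=2$, equation \eqref{eq:sigma} becomes $32k_1+7\sum_{i>1}k_i=112$, which has no solution with $k_1\geq1$.

\emph{Step 3: resonance over $\Sn^2$.}
We recall the argument of \cite{Zhang}.
Put $\delta_i=\sigma-\lambda_i$, so that $\delta_i\geq k_i\lambda_i/2$.
If $\ell_i\geq2$, then $y_i\delta_i\geq\delta_i+\frac{k_i+2}{k_i}\delta_i>\sigma$, contrary to \eqref{eq:mode}.
If $\ell_i=\ell_j=1$ with $i\neq j$, then $\delta_i\leq\lambda_j$ and $\delta_j\leq\lambda_i$.
By \eqref{eq:sigma},
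$$
2\geq\frac{\lambda_i}{\delta_i}+\frac{\lambda_j}{\delta_j}\geq\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}\geq2 .
$$
Equality forces $q=2$, $k_1=k_2=1$, $d_1=d_2=d$ and $\sigma=2\mu_d$.
For these data, $(0,(1,1))$ is the only mode with $Y\geq2$, and a mode with $Y=0$ exists exactly when $\mu_p=2\mu_d$ for an even $p$.
\end{proof}

\section{Moduli of minimal realizations}\label{sec:mod}

We first describe the quotients $\Z^j/\Z^{j+1}$ as representations.
We then compare the spaces $\mathcal T_d$ and treat the resonant cases over $\Sn^2$.

\subsection{The dimension formula}

Let $V_{l,v}$ be the irreducible $\operatorname O(m+1)$-module with Young diagram $(l+v,v)$.
We set $V_{l,v}=0$ when $m=2$ and $v\geq2$.

For nonnegative integers with $l+2v=l'+2v'$, let $W=W_{l,v;l',v'}$ be the irreducible $\operatorname U(n+1)$-module of highest weight $(l+v,v,0,\dots,0,-v',-l'-v')$.
When $n=2$, we require $vv'=0$ and read the weight as $(l+v,v-v',-l'-v')$.
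For an integer $s$, put
\begin{equation}\label{eq:s}
\alpha=d-v-s,\qquad\beta=e-v-l+s,\qquad s'=d-v'-\beta.
\end{equation}
Let $N_{d,e}(W)$ be the number of $s$ with $0\leq s\leq l$, $0\leq s'\leq l'$ and $\alpha,\beta\geq0$.

\begin{proposition}[The graded pieces]\label{prop:gr}
The complexification of $\Z^j_{d,e}/\Z^{j+1}_{d,e}$ is
$$
\bigoplus_{\substack{|d-e|\leq l\leq d+e-2j\\ l\equiv d+e\ (2)}}V_{l,j}\quad\text{on }\Sn^m,
\qquad\qquad
\bigoplus_{0\leq j-v-v'<N_{d,e}(W)}W\quad\text{on }\CP^n.
$$
\end{proposition}

The proof is in Appendix \ref{app}.

\begin{lemma}[Nested tensor spaces]\label{lem:nest}
On $\Sn^m$ and $\CP^n$, we have $\mathcal T_d\subset\mathcal T_{d+1}$.
\end{lemma}

\begin{proof}
Write a symmetric $R\in\Z^2_{d,d}$ as $\sum_r\pm f_r(x)f_r(y)$.
Then $\sum\pm f_r^2=0$ and $\theta(R)=-\frac12\sum\pm df_r\otimes df_r$.
For $f\in H_d$, we have
$$
|df|^2=\tfrac12\Delta f^2+\mu_df^2,\qquad
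\operatorname{div}(df\otimes df)=\tfrac12d(|df|^2-\mu_df^2).
$$
So $\theta(R)$ is trace-free and divergence-free.
By Proposition \ref{prop:gr}, each irreducible type in $\mathcal T_d$ also occurs in $\mathcal T_{d+1}$; note that $N_{d,d}(W)$ is nondecreasing in $d$.
It therefore suffices to show that each type occurs at most once among such tensors.
We use Frobenius reciprocity and the classical branching rules \cite[Ch.~8]{GW}.

On $\Sn^m$, the trace-free symmetric two-tensors at a point form an irreducible $\operatorname O(m)$-module.
Restriction from $\operatorname O(m+1)$ to $\operatorname O(m)$ is multiplicity-free, which proves the claim.

On $\CP^n$, the trace-free symmetric $j$-tensors at a point are the harmonic polynomials of bidegrees $(r,r')$ with $r+r'=j$.
By interlacing, $W$ contains this isotropy type once if $v\leq r\leq l+v$ and $v'\leq r'\leq l'+v'$, and otherwise not at all.
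Its multiplicity $m_j$ among trace-free $j$-tensors thus counts the lattice points of a rectangle on the line $r+r'=j$.
Hence $m_2\leq m_1+1$.
The cokernel of the divergence on trace-free two-tensors consists of the conformal vector fields, which on $\CP^n$ are Killing \cite{YanoNagano}.
So the divergence-free multiplicity is $m_2-m_1\leq1$, unless $W$ is the adjoint representation.
In that case $m_2=1$.
\end{proof}

Theorem \ref{thm:red} and Lemma \ref{lem:nest} prove the dimension formula in Theorem C.

\begin{proof}[Proof of Corollary D]
Lemma \ref{lem:gram} applies equally to $\phi_d$, whose Gram kernel is positive definite on $H_d$.
The moduli space therefore has the dimension of the symmetric part of $\Z^3_{d,d}$.
The list now follows from Lemma \ref{lem:jet}.
\end{proof}

\begin{example}
On $\Sn^3$, the map $\phi_3$ is rigid, but $\gamma^3_{3,3}=14$.
For $\phi_3\otimes u$ with $u\in\Sn^k$, we have $\sigma=5(k+3)$.
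A mode with $\ell\geq2$ requires $k=1$, and $20$ is not an eigenvalue of $\Sn^3$.
So the data are nonresonant and $\dim\mathcal M=7k(k+1)$.
Resonance does occur on $\Sn^3$: for $q=k=1$ and $d=12$, both $(14,0)$ and $(0,2)$ are modes.

On $\CP^3$, the moduli space of $\phi_2$ spans the module of highest weight $(2,2,-2,-2)$, of dimension $105$.
On $\CP^2$, that of $\phi_4$ spans the modules $(4,v,-4-v)$, $0\leq v\leq4$, and their duals.
Its dimension is $125+2(154+162+143+91)=1225$.
\end{example}

\subsection[The resonant cases over S2]{The resonant cases over $\Sn^2$}

In each exceptional case, Zhang constructed the immersions with kernels $K_{\mathcal F}+\varepsilon R_*$, $0<\varepsilon<\frac12$.
We show that only the endpoints were missing, which completes the proof of Theorem C.

\begin{proposition}[The exceptional segment]
For resonant data over $\Sn^2$, we have $\mathcal N=\mathbb RR_*$ and $\mathcal M=\{K_{\mathcal F}+\varepsilon R_*:0\leq\varepsilon\leq\frac12\}$.
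\end{proposition}

\begin{proof}
The modes are $(d,\mathbf e_1)$, $(d,\mathbf e_2)$, $(p,0)$ and $(0,(1,1))$.
Let $R\in\mathcal N$, and let $s_i$ be the angle from $u_i'$ to $u_i$.
Being symmetric, $R$ has order at least four.

On the set $x=y$, the kernel $R$ is a combination of products of the functions $1$, $\sin s_i$ and $1-\cos s_i$, one for each $i$.
These have orders $0$, $1$ and $2$.
So there $R=c\,(1-\cos s_1)(1-\cos s_2)$ with $c=c(x,\mathbf u')$.
By symmetry, $c$ does not depend on $\mathbf u'$.
The term $c\cos s_1\cos s_2$ comes from the mode $(0,(1,1))$ in both variables, so $c$ is constant.
By \eqref{eq:Rstar}, $R'=R-cR_*$ vanishes on $x=y$.

Expand $R'$ in Fourier series in $\mathbf u$ and $\mathbf u'$.
Each coefficient lies in one space $H_{p'}\otimes H_{p''}$ and vanishes on the diagonal.
It is zero if $p'p''=0$, so the mode $(0,(1,1))$ is absent from $R'$.
Now $\partial_xR'|_{x=y}$ is skew in $(\mathbf u,\mathbf u')$ and has order at least three.
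It is a linear combination of $1$, $\sin s_i$ and $1-\cos s_i$, so it vanishes.
Every Fourier coefficient therefore has order at least two, and $R'=0$ by Lemma \ref{lem:jet}(1).
The range of $\varepsilon$ follows from \eqref{eq:Rstar} and $t_1=t_2=\frac12$.
\end{proof}

\appendix
\section{Jet separation in rank one}\label{app}

\subsection{Spheres and complex projective spaces}

We use the classical description of covariants by invariants and pluriharmonic polynomials \cite{KV}; see also \cite[\S~5.6]{GW}.
Number the coordinates of vectors $a,b$ and covectors $a',b'$ by decreasing weight, and put $\delta=a_1b_2-a_2b_1$ and $\delta'=a_1'b_2'-a_2'b_1'$.
\begin{itemize}
\item The $\operatorname O(m+1)$-types in $\mathbb C[a,b]$ are the nonzero $V_{l,v}$.
The highest weight vectors of this type are spanned by the $\delta^va_1^sb_1^{l-s}$ times monomials in $a\cdot a$, $a\cdot b$, $b\cdot b$.
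\item The $\operatorname U(n+1)$-types in $\mathbb C[a,b,a',b']$ with trivial central character are the $W_{l,v;l',v'}$.
The highest weight vectors of this type are spanned by the $\delta^v(\delta')^{v'}a_1^sb_1^{l-s}(a_1')^{s'}(b_1')^{l'-s'}$ times monomials in $a\cdot a'$, $a\cdot b'$, $b\cdot a'$, $b\cdot b'$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:gr}]
\emph{Step 1: the dual filtration.}
On $\Sn^m$, extend $R\in H_d\otimes H_e$ to a polynomial of bidegree $(d,e)$ that is harmonic in each variable.
Pair it with polynomials in $(a,b)=(\partial_x,\partial_y)$ by evaluation at the origin.
This identifies the complex dual of $H_d\otimes H_e$ with the part $\mathcal R$ of bidegree $(d,e)$ in $\mathbb C[a,b]/(a\cdot a,b\cdot b)$.

By homogeneity, $R\in\Z^{j+1}_{d,e}$ exactly when $R(y+\xi,y)$ has no terms of degree at most $j$ in $\xi$.
The annihilator $\mathcal A_j\subset\mathcal R$ of $\Z^{j+1}_{d,e}$ therefore consists of the bidegree-$(d,e)$ parts of $\Phi(a,a+b)$, where $\Phi(a,c)$ has degree at most $j$ in $a$.

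On $\CP^n$ we do the same on $\mathbb C^{n+1}$, with $(a,a')=(\partial_x,\partial_{\bar x})$ and $(b,b')=(\partial_y,\partial_{\bar y})$.
Now $\mathcal R$ is the part of degrees $(d,d,e,e)$ in $\mathbb C[a,a',b,b']/(a\cdot a',b\cdot b')$.
We substitute $c=a+b$ and $c'=a'+b'$ into polynomials $\Phi$ of total degree at most $j$ in $(a,a')$.

In both cases the quotient ring is a domain.
The substitution is equivariant, so the highest weight vectors of $\mathcal A_j$ come from highest weight vectors $\Phi$.
The complexification of $\Z^j/\Z^{j+1}$ is self-dual, so it is isomorphic to $\mathcal A_j/\mathcal A_{j-1}$.

\emph{Step 2: spheres.}
The only highest weight vector of type $V_{l,v}$ in $\mathcal R$, up to scale, is $\delta^va_1^sb_1^{l-s}(a\cdot b)^r$ with $d=v+s+r$ and $e=v+l-s+r$.
It exists exactly when $|d-e|\leq l\leq d+e-2v$ and $l\equiv d+e\pmod 2$.
Every $\Phi$ of this type has degree at least $v$ in $a$.
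The polynomial $\delta(a,c)^vc_1^l(c\cdot c)^r$ has degree $v$ in $a$, and its image is $2^r\binom ls$ times the vector above.
So this type lies in $\mathcal A_j$ exactly when $j\geq v$.

\emph{Step 3: complex projective spaces.}
The highest weight vectors of type $W$ in $\mathcal R$ are spanned by
$$
\omega_s=\delta^v(\delta')^{v'}a_1^sb_1^{l-s}(a_1')^{s'}(b_1')^{l'-s'}(a\cdot b')^\alpha(b\cdot a')^\beta,
$$
where $s$ runs over the $N=N_{d,e}(W)$ admissible values in \eqref{eq:s}.
The ratio $\omega_{s+1}/\omega_s$ equals $a_1b_1'(b\cdot a')/\bigl(b_1a_1'(a\cdot b')\bigr)$.
This is nonconstant on $\{a\cdot a'=b\cdot b'=0\}$, because $a_1$ can vanish there while the denominator does not.
So the $\omega_s$ are independent.

Put $r=\alpha+\beta$, which does not depend on $s$.
Multiples of $a\cdot a'$ map to zero, so we need only consider
$$
\Phi=\delta(a,c)^v\delta'(a',c')^{v'}a_1^{\kappa_1}c_1^{l-\kappa_1}(a_1')^{\kappa_2}(c_1')^{l'-\kappa_2}
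(a\cdot c')^{\kappa_3}(c\cdot a')^{\kappa_4}(c\cdot c')^{r-\kappa_3-\kappa_4}.
$$
Its degree in $(a,a')$ is $v+v'+\sum\kappa_i$.
Write $s^{\underline\kappa}=s(s-1)\cdots(s-\kappa+1)$.
By the binomial theorem, the image of $\Phi$ is a positive multiple of
$$
\sum_s\binom ls\binom{l'}{s'}\binom r\alpha\;
s^{\underline{\kappa_1}}\,(s')^{\underline{\kappa_2}}\,\alpha^{\underline{\kappa_3}}\,\beta^{\underline{\kappa_4}}\;\omega_s .
$$
The binomial coefficients are positive and independent of $\kappa$.
The remaining factor is a polynomial in $s$ of degree $\sum\kappa_i$.
Varying $\kappa_1$ alone gives every degree up to $l$, and $l\geq N-1$.
Thus the highest weight vectors of type $W$ in $\mathcal A_j$ correspond to the polynomials of degree at most $j-v-v'$, restricted to $N$ points.
Their dimension increases by one at $j$ exactly when $0\leq j-v-v'<N$.
\end{proof}

For spheres, Lemma \ref{lem:jet} follows at once.
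On $\CP^n$, the inequalities $0\leq s\leq d-v$ and $0\leq s'\leq d-v'$ give $N\leq d+1-\max(v,v')$.
Hence $W$ occurs only in orders $j\leq d+\min(v,v')$.
For $n=2$ this means $j\leq d$, and likewise $j\leq e$.
For $d=e$, the module $W_{d,0;d,0}$ has $N=d+1$ and occurs in all orders $0,\dots,d$.
For $n\geq3$ we obtain $j\leq2d$, with equality for $W_{0,d;0,d}$ when $d=e$.
This proves the lemma for $\CP^n$.

\subsection{Quaternionic projective spaces and the Cayley plane}

Let $\mathbb F=\mathbb H$ or $\mathbb O$.
Realize $M=\mathbb{FP}^n$ as the idempotents of trace one in the Jordan algebra $\mathcal J$ of Hermitian matrices, with $A\circ B=\frac12(AB+BA)$ and $\langle A,B\rangle=\tr(A\circ B)$; see \cite{FK}.
Put $f_A(x)=\langle A,x\rangle$, extended complex linearly in $A$.
The space $T_xM$ is the $\frac12$-eigenspace of multiplication by $x$, and $M$ is minimal in a sphere of squared radius $\frac n{n+1}$ about $\frac I{n+1}$.
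Hence
$$
\langle\nabla f_A,\nabla f_B\rangle=2(f_{A\circ B}-f_Af_B),\qquad
\Delta f_A=\nu\tr A-\nu(n+1)f_A,
$$
and therefore
\begin{equation}\label{eq:prod}
(\Delta+\mu_d)\prod_{r=1}^df_{A_r}
=\nu\sum_r\tr A_r\prod_{t\neq r}f_{A_t}+4\sum_{r<s}f_{A_r\circ A_s}\prod_{t\neq r,s}f_{A_t}.
\end{equation}
Since polynomials are dense, it follows that $H_d$ consists of polynomials of degree at most $d$ on $\mathcal J$.

\paragraph{Upper bounds.}
The projective lines are round spheres in $\mathcal J$, and the geodesics are their great circles.
On such a circle, a function in $H_d$ is a trigonometric polynomial of degree at most $d$.
This gives $\Z^{2d+1}_{d,d}=0$.

Let $n=2$ and $R\in\Z^{2d}_{d,d}$.
On each great circle through $y$ in a line $L$, the function $R(\cdot,y)$ is a multiple of $|x-y|^{2d}$.
The multiple is fixed by the value at the antipode of $y$ in $L$.
Interchanging the variables, we see that it does not depend on $y$ either.
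So $R=c(L)|x-y|^{2d}$ on $L\times L$, with $c$ continuous.

Since $\int_MR(x,y)\,dx=0$, the mean of $c$ over the lines through any point vanishes.
The lines are the sets $z^\perp\cap M$ with $z\in M$.
Thus $c$, as a function of $z$, has mean zero on every set $y^\perp\cap M$.
This mean value operator is the antipodal Radon transform, which is injective \cite{Helgason}: it acts on $H_r$ by $P_r(-1)/P_r(1)\neq0$, where $P_r$ is the zonal Jacobi polynomial.
Hence $c=0$ and $R=0$.

\paragraph{An eigenfamily.}
In $\mathbb F\otimes\mathbb C$, put $\epsilon=\mathbf j+\sqrt{-1}\,\mathbf k$ and $\eta(w)=\langle w,\epsilon\rangle$.
Then $\epsilon^2=0$ and $\epsilon w\epsilon=-2\eta(w)\epsilon$.
Let $U\subset\mathcal J\otimes\mathbb C$ consist of the matrices $\epsilon S$, with $S$ complex and skew-symmetric.
For $A=\epsilon S$, we have $f_A(x)=-\tr(S\eta(x))$, where $\eta(x)=(\eta(x_{rs}))$ is skew-symmetric.
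The elements of $U$ are trace-free, and $U\circ U=0$.
By \eqref{eq:prod}, every form of degree $d$ in the functions $\eta(x_{rs})$ lies in $H_d\otimes\mathbb C$.
These functions are an eigenfamily in the sense of Gudmundsson and Sakovich \cite{GS}.
We construct complex kernels below; their real or imaginary parts give real ones.

\paragraph{The spaces $\HP^n$, $n\geq3$.}
Write $x=vv^*$ with $v_r=\alpha_r+\beta_r\mathbf j$ and $\alpha_r,\beta_r$ complex.
Then $\eta(x_{rs})=\beta_r\alpha_s-\alpha_r\beta_s$.
Let $(\tilde\alpha,\tilde\beta)$ represent $y$, and let $Q(x,y)$ be the determinant of the first four coordinates of $\alpha,\beta,\tilde\alpha,\tilde\beta$.
This nonzero kernel is bilinear in $\eta(x)$ and $\eta(y)$ and has order at least two.
So $Q^d$ is a nonzero element of $\Z^{2d}_{d,d}\otimes\mathbb C$, which completes Lemma \ref{lem:jet}(4).

\paragraph{The planes $\HP^2$ and $\OP^2$.}
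Choose $A_1,A_2,A_3\in U$ so that $f=(f_1,f_2,f_3)$, with $f_r=f_{A_r}$, equals $(\eta(x_{23}),\eta(x_{31}),\eta(x_{12}))$.
Define
$$
K(x,y)=\det\bigl(f(x),f(y),f(x\circ y)\bigr)
=\sum_{r,s,t}\varepsilon_{rst}\,f_r(x)\,f_{A_s}(y)\,f_{A_t\circ x}(y),
$$
where $\varepsilon_{rst}$ is the alternating symbol.
This kernel is skew.
Since $2x\circ y=x+y-(x-y)^2$, it equals $-\frac12\det\bigl(f(x),f(y-x),f((x-y)^2)\bigr)$, so its order is at least three.
To see that $K\neq0$, let $x$ and $y$ be the projections onto $(1,-\mathbf j,1)$ and $(1,-\mathbf j,\mathbf j)$.
Then
$$
3f(x)=(-1,0,1),\qquad3f(y)=(0,1,1),\qquad18f(x\circ y)=(-3,3,4),
$$
and these vectors have determinant $2$.

For $A=\epsilon S$ and $B=\epsilon S'$, alternativity gives
$4A\circ(B\circ x)=S(\epsilon x\epsilon)S'+S'(\epsilon x\epsilon)S$.
Skew-symmetric $3\times3$ matrices satisfy $STS=\frac12\tr(ST)S$.
Polarizing this identity in $S$, with $T=\eta(x)$, we obtain
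\begin{equation}\label{eq:null}
4A\circ(B\circ x)=f_A(x)B+f_B(x)A\qquad(A,B\in U).
\end{equation}
Fix $x$, $A\in U$ and $d\geq2$, and apply \eqref{eq:prod} to $f_{A_s}f_{A_t\circ x}f_A^{d-2}$ as a function of $y$.
We have $\tr(A_t\circ x)=f_t(x)$.
By \eqref{eq:null}, each term on the right of \eqref{eq:prod} is, up to a factor independent of $s$ and $t$, one of
$$
f_t(x)f_s(y),\qquad f_s(x)f_t(y),\qquad f_s(y)f_t(y).
$$
All three vanish after contraction with $\varepsilon_{rst}f_r(x)$.
The powers $f_A^{d-2}$ span the forms of degree $d-2$ in $f$, and $K$ is skew.
Hence $KP\in\Z^3_{d,d}\otimes\mathbb C$ for every form $P$ of bidegree $(d-2,d-2)$ in $(f(x),f(y))$.

For $d\geq2$, take $P=(f_1(x)f_1(y))^{d-2}$.
For $d\geq3$, the choice
$$
P=\bigl(f_1(x)f_2(y)-f_2(x)f_1(y)\bigr)\bigl(f_1(x)f_1(y)\bigr)^{d-3}
$$
makes $KP$ symmetric.
Both products are nonzero by analyticity.
This proves Lemma \ref{lem:jet}(3).

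\end{document}
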